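\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Prj}{\mathbf{P}}
\newcommand{\X}{X_0(108)}

\begin{document}
\title{The Automorphisms of $X_0(108)$ from Four Branch Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $A_0(108)$ for the automorphism group of the modular curve $\X$ and
$B_0(108)$ for the subgroup induced by the normaliser of $\Gamma_0(108)$.
Harrison proved that $B_0(108)$ has index 2 and, with the help of a computer,
found an involution outside it on a canonical model.

We give a short proof by hand. The quotient of $\X$ by the Sylow 3-subgroup of
$B_0(108)$ is a line with branch points $0,\infty,1,-1$. The extra involution
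lifts $t\mapsto(1-t)/(1+t)$, and the Riemann--Hurwitz formula leaves room for
nothing more. Harrison's explicit formula then follows from $q$-expansions
taken as far as $q^4$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X_0(N)$ be the compactified quotient of the upper half-plane by
$\Gamma_0(N)$, and let $A_0(N)$ be its group of automorphisms over $\C$.
The matrices in $SL_2(\R)$ that normalise $\Gamma_0(N)$ induce a subgroup
$B_0(N)$, described by Atkin and Lehner \cite{AL70} and, with corrections, by
Bars \cite{Bar08}.

In genus at least 2 the two groups rarely differ. For squarefree $N$ they do so
only at $N=37$, by Ogg \cite{Ogg77}. Kenku and Momose \cite{KM88} treated
general $N$, leaving open the level 63, where Elkies \cite{Elk90} found further
automorphisms. Harrison \cite{Har11} then discovered that their argument fails
at $N=108$ and that $[A_0(108):B_0(108)]=2$. His upper bound adapts the methods
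of \cite{KM88}, using the decomposition of the Jacobian, fields of definition
and reduction mod 31. His new automorphism comes from a Gr\"obner basis
calculation with the 28 quadrics through the canonical curve.

Harrison also reports that Elkies, by a function-theoretic argument needing no
computer, presented $\X$ as an intersection of two cubic surfaces and wrote down
its automorphisms. I have not found a written account of that argument, so I
cannot compare it in detail with this one. The model used below is also an
intersection of two cubics, presumably the same one up to coordinates, and the
priority for such a model is Elkies's.

The point of this note is that the model and the index are forced by just two
facts: the genus of $\X$ and the structure of $B_0(108)$. No modular function
has to be constructed, and no arithmetic is involved. These facts show that
$\X$ is a generalised Fermat curve of type $(3,3)$. The diagonal equations of
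such curves, and the lifting of symmetries of their branch points, appear in
work of Gonz\'alez-Diez, Hidalgo and Leyton \cite{GHL09}. The automorphism
groups for type $(k,3)$ were determined by the same authors with Fuertes
\cite{FGHL13}. The little that we need of this theory is proved here directly.
\medskip

The second section proves that the index is 2 (Lemmas \ref{model} and
\ref{index}) and then finds the group structure. The third section passes to
Harrison's canonical coordinates and ends with his theorem. Modular forms occur
only there, because those coordinates are defined by them.
\medskip

A reader comparing formulae should allow for two misprints in \cite{Har11}.
Neither affects the formula given there for the new automorphism $u$.
\begin{itemize}
\item In Definition 4.2, the forms $e_3$ and $e_4$ must be exchanged to agree
with the matrices, quadrics and theorem that follow. As printed, the listed
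relation $e_1^2-e_3^2+2e_5e_6$ would begin with $8q^3$. We use the order that
agrees with the theorem.
\item In Lemma 3.1, the expressions for $uS_2u$ and $uS_3u$ use opposite orders
of multiplication. Read in the same order, they would make $u^2$ conjugate
$S_3$ to $w_{27}S_3w_{27}$. When products mean composition of maps, the first
should be $S_3^{-1}w_{27}S_3$.
\end{itemize}

\section{Automorphisms of $\X$: Order and structure}

\noindent\underline{Notation:}
\smallskip

Put $X=\X$, $A=A_0(108)$ and $B=B_0(108)$. The genus of $X$ is 10. Products of
automorphisms are compositions, with the right-hand factor applied first. We fix
$$\zeta=e^{2\pi i/3},\qquad z=\zeta-\zeta^2=\sqrt{-3},\qquad
c\in\C\ \text{ with }\ c^3=2 .$$
Let $w_4,w_{27}$ be the Atkin--Lehner involutions, and let $S_2,S_3$ be induced
by $\tau\mapsto\tau+1/2$ and $\tau\mapsto\tau+1/3$. Set
$$\rho=S_2w_4,\qquad S_3'=w_{27}S_3w_{27},\qquad \tau_3=S_3S_3' .$$
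Finally, $P$ is the cusp $i\infty$, with local parameter $q=e^{2\pi i\tau}$, and
$P'=w_{27}P$.
\medskip

The known structure of $B$ is
$$B=\langle S_2,w_4\rangle\times\langle S_3,w_{27}\rangle ,$$
where the first factor is dihedral of order 6, the second has order 18, and
$S_3,S_3'$ generate a subgroup $C_3\times C_3$. See
\cite[Theorem 16, Lemmas 4 and 10]{Bar08}, in the arXiv numbering. So $|B|=108$,
the element $\tau_3$ is central, and
$$H=\langle\rho,S_3,S_3'\rangle\cong C_3\times C_3\times C_3$$
is a normal subgroup of $B$ with complement $\langle w_4,w_{27}\rangle$.

Let $C\subset\Prj^3$ be the curve with coordinates $(a:b:r:s)$ and equations
\begin{equation}\label{cubics}
r^3=a^3+b^3,\qquad s^3=a^3-b^3 .
\end{equation}
At most one coordinate vanishes at any point of $C$, so the Jacobian matrix has
rank 2 everywhere. Thus $C$ is a smooth complete intersection, and in particular
irreducible.

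\begin{lemma}\label{model}
There is an isomorphism $X\cong C$ under which $H$ is the group of maps that
multiply the coordinates by cube roots of unity, and the quotient map
$X\to X/H$ is $t=(b/a)^3$. Moreover $t(P)=0$, $t(P')=\infty$ and
$t\circ S_2=-t$.
\end{lemma}

\begin{proof}
Point stabilisers in $H$ are cyclic, so have order 1 or 3. If $X/H$ has genus
$g$ and there are $n$ branch points, the Riemann--Hurwitz formula reads
$$18=27(2g-2)+18n,\qquad\text{that is,}\qquad 3g+n=4 .$$
The stabilisers of $P$ and $P'$ are $\langle S_3\rangle$ and
$\langle S_3'\rangle$. These are distinct and $H$ is abelian, so $P$ and $P'$
lie over distinct branch points. Hence $n\ge2$, which forces $g=0$ and $n=4$.

Choose a coordinate $t$ on $X/H$ with $t(P)=0$ and $t(P')=\infty$. The
involution $S_2$ fixes $P$, and it fixes $P'$ because it commutes with $w_{27}$.
It is not in $H$, so it induces $t\mapsto-t$. The other two branch points are
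therefore negatives of each other, and we scale $t$ to make them $\pm1$.

By Kummer theory, $\C(X)$ is generated over $\C(t)$ by the cube roots of a
subgroup of order 27 of $\C(t)^*/\C(t)^{*3}$. As the only finite branch points
are $0,\pm1$, this subgroup lies in the one generated by $t$, $1+t$ and $1-t$.
The two have the same order, so they are equal. The map
$$\bigl(1:\sqrt[3]{t}:\sqrt[3]{1+t}:\sqrt[3]{1-t}\,\bigr)\colon X\longrightarrow C$$
is thus birational, hence an isomorphism, and the Galois group $H$ acts as
stated.
\end{proof}

The sum and difference of the equations \eqref{cubics} are $2a^3=r^3+s^3$ and
$2b^3=r^3-s^3$. These have the same shape as \eqref{cubics}, so $C$ has the
involution
\begin{equation}\label{u}
u\colon(a:b:r:s)\longmapsto(r:s:ca:cb).
\end{equation}

\begin{lemma}\label{index}
We have $u\notin B$ and $|A|=216$. The subgroup $H$ is normal in $A$, and $B$
consists of the automorphisms that preserve $\{0,\infty\}$ on the $t$-line.
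\end{lemma}

\begin{proof}
Let $G$ be the normaliser of $H$ in $A$. It contains $B$ and $u$, and $G/H$ acts
faithfully on the $t$-line, preserving $\{0,\infty,1,-1\}$. The group
$B=\langle H,S_2,w_{27}\rangle$ preserves $\{0,\infty\}$, whereas $u$ induces
$t\mapsto(1-t)/(1+t)$ and does not. So $u\notin B$. The only affine maps
preserving $\{0,1,-1\}$ are $t\mapsto\pm t$, so $|G/H|\le4\cdot2$. Hence
$|G|=216$, and $B$ is the stabiliser of $\{0,\infty\}$ in $G$.

It remains to show that $A=G$. If $X\to X/A$ has ramification indices $m_i$ over
its branch points and $X/A$ has genus $g'$, then
$$18/|A|=2g'-2+\sum_i(1-1/m_i).$$
As in the usual proof of Hurwitz's bound, the two smallest positive values of
the right side are $1/42$ and $1/24$. Indeed, a positive value is at least $1/6$
unless $g'=0$ and there are three branch points; then the indices $(2,3,m)$ give
$1/6-1/m$, and all other positive values are at least $1/20$. So $|A|=756$ or
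$|A|\le432$. Since $216\nmid756$, we get $[A:G]\le2$, and $G$ is normal in $A$.
Its unique Sylow 3-subgroup $H$ is then normal in $A$ as well, which says that
$A=G$.
\end{proof}

This proves that $[A:B]=2$. To see how $u$ acts on $B$, we locate the standard
generators on $C$. We denote a map by its value at $(a:b:r:s)$.

\begin{lemma}\label{gens}
The isomorphism of Lemma \ref{model} can be chosen so that
$P=(1:0:\zeta^2:\zeta)$ and
\begin{align*}
w_4&=(a:-b:s:r), & \rho&=(a:b:\zeta r:\zeta^2s),\\
w_{27}&=(b:a:r:-s), & S_3&=(a:\zeta b:r:s).
\end{align*}
\end{lemma}

\begin{proof}
The maps $\alpha=(a:-b:s:r)$ and $\beta=(b:a:r:-s)$ are commuting involutions of
$C$. They induce $t\mapsto-t$ and $t\mapsto1/t$, so they lie in $B$ by Lemma
\ref{index}. The Sylow 2-subgroups $\langle\alpha,\beta\rangle$ and
$\langle w_4,w_{27}\rangle$ of $B=H\langle w_4,w_{27}\rangle$ are conjugate by
an element of $H$. After changing coordinates by that element, they are equal.
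Since $w_4=S_2\rho$ induces $t\mapsto-t$, we have $w_4=\alpha$.

The elements of $H$ inverted by $\alpha$ are the maps
$(a:b:\zeta^jr:\zeta^{-j}s)$, and $\rho$ is a non-trivial one. Changing
coordinates by $\alpha$ if necessary, we may take $j=1$. Of $\beta$ and
$\alpha\beta$, only $\beta$ commutes with $\rho$, so $w_{27}=\beta$.

The element $S_3\in H$ fixes $P$, where only $b$ vanishes, so it scales only
$b$. Both $b/a$ and $q$ are local parameters at $P$, and $S_3$ multiplies $q$ by
$\zeta$. The scale factor is therefore $\zeta$.

We now have
\begin{equation}\label{more}
S_2=\rho w_4=(a:-b:\zeta s:\zeta^2r),\qquad \tau_3=(\zeta a:\zeta b:r:s).
\end{equation}
As $S_2$ fixes $P$, this point is $(1:0:\zeta s_0:s_0)$ with $s_0^3=1$. A last
change of coordinates by a power of the central element $\tau_3$ makes
$s_0=\zeta$ and leaves the formulae intact.
\end{proof}

From now on we use these coordinates, and $u$ is the map \eqref{u} in them.
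Substitution gives $uw_4u=w_{27}$. Conjugation by $u$ exchanges the first two
entries of a diagonal map with the last two, so $uS_3u=\rho\tau_3$ and
$u\rho u=S_3\tau_3$. Hence $uS_2u=S_3\tau_3w_{27}$, and altogether
\begin{equation}\label{rels}
\begin{aligned}
uw_4u&=w_{27}, &\qquad uw_{27}u&=w_4,\\
uS_2u&=S_3^{-1}w_{27}S_3, & uS_3u&=S_2w_4\tau_3 .
\end{aligned}
\end{equation}

\section{The involution on the canonical model}

\noindent{\bf Conventions:}
\smallskip

A weight 2 cusp form $f$ is identified with the differential $f\,dq/q$. We write
$\delta_d$ for the matrix $\operatorname{diag}(d,1)$, so that
$(f|\delta_d)(\tau)=d\,f(d\tau)$. The \emph{signs} of a common eigenvector of
$w_4$ and $w_{27}$ are its two eigenvalues, in that order.
\medskip

There are five newforms of weight 2 and level $M$ dividing 108. We need only the
following entries from the tables in \cite{MF75}. The subscript is the level,
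and $\varepsilon_n$ is the eigenvalue of the level $M$ Atkin--Lehner involution
belonging to $\gcd(n,M)$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & f_{27} & f_{36} & f^{(1)}_{54} & f^{(2)}_{54} & f_{108}\\ \hline
\text{mod } q^5 & q-2q^4 & q & q-q^2+q^4 & q+q^2+q^4 & q\\
(\varepsilon_4,\varepsilon_{27}) & (+,-) & (-,+) & (+,-) & (-,+) & (-,+)
\end{array}
$$
The ten forms $f|\delta_d$, with $d$ dividing $L=108/M$, are a basis of the
weight 2 cusp forms on $\Gamma_0(108)$ \cite{AL70}. For $n=4$ or $27$, put
$d'=L/d$ if $L\mid n$ and $d'=d$ otherwise. Then $\delta_dw_n\delta_{d'}^{-1}$
is, up to a scalar, a level $M$ Atkin--Lehner matrix belonging to $\gcd(n,M)$.
This gives the usual rule
\begin{equation}\label{AL}
(f|\delta_d)|w_n=\varepsilon_n\,f|\delta_{d'} .
\end{equation}

\begin{definition}\label{table}
Harrison's basis $e_1,\dots,e_{10}$ is given in the second column of the
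following table. His canonical model is the image of $X$ under
$[x_1:\dots:x_{10}]=[e_1:\dots:e_{10}]$. The last column defines quadratic forms
$Q_1,\dots,Q_{10}$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{r|l|c|l|l}
i & e_i & \text{signs} & e_i \bmod q^5 & Q_i\\ \hline
1 & f^{(2)}_{54}-f^{(2)}_{54}|\delta_2 & (+,+) & q-q^2-q^4   & \bigl(a(s-r)+b(s+r)\bigr)/z\\
2 & f^{(2)}_{54}+f^{(2)}_{54}|\delta_2 & (-,+) & q+3q^2+3q^4 & -a(s+r)-b(s-r)\\
3 & f^{(1)}_{54}+f^{(1)}_{54}|\delta_2 & (+,-) & q+q^2-q^4   & \bigl(a(s-r)-b(s+r)\bigr)/z\\
4 & f^{(1)}_{54}-f^{(1)}_{54}|\delta_2 & (-,-) & q-3q^2+3q^4 & -a(s+r)+b(s-r)\\
5 & f_{27}+f_{27}|\delta_4 & (+,-) & q+2q^4 & (r^2-s^2)/z\\
6 & f_{27}|\delta_2        & (+,-) & 2q^2   & 2ab/z\\
7 & f_{36}+f_{36}|\delta_3 & (-,+) & q+3q^3 & a^2-b^2\\
8 & f_{108}                & (-,+) & q      & rs\\
9 & f_{27}-f_{27}|\delta_4 & (-,-) & q-6q^4 & -(r^2+s^2)\\
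10& f_{36}-f_{36}|\delta_3 & (-,-) & q-3q^3 & a^2+b^2
\end{array}
$$
\end{definition}

The signs and expansions are read off from \eqref{AL} and the list of newforms.
For each pair of signs, the truncated expansions with those signs (there are at
most three) are linearly independent. Therefore
\smallskip

\noindent $(*)$ \emph{a common eigenvector of $w_4$ and $w_{27}$ is determined
by its signs and its expansion mod $q^5$.}

\begin{lemma}\label{veronese}
On $X=C$ we have $[e_1:\dots:e_{10}]=[Q_1:\dots:Q_{10}]$.
\end{lemma}

\begin{proof}
Work in the chart $a=1$ and put $\omega=db/(rs)^2$. The zeros of $db$ are double
and lie at the simple zeros of $rs$. At the points at infinity, $b$, $r$ and $s$
have simple poles. So $\omega$ is holomorphic with double zeros at infinity, and
$Q(1,b,r,s)\,\omega$ is holomorphic for every quadratic form $Q$.

By Lemma \ref{gens}, $w_4^*\omega=-\omega$ and $w_{27}^*\omega=-b^2\omega$. The
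two involutions therefore act on these differentials by
$$Q\mapsto-Q(a,-b,s,r)\qquad\text{and}\qquad Q\mapsto-Q(b,a,r,-s).$$
It follows that $Q_i\omega$ has the signs shown in row $i$.

Next we expand at $P$. The local parameter $b$ is multiplied by $-1$ under $S_2$
and by $\zeta$ under $S_3$, so its expansion involves only exponents
$\equiv1\pmod 6$. Thus $b=\kappa q+O(q^7)$ with $\kappa\ne0$. From
\eqref{cubics} and the coordinates of $P$,
$$r\equiv\zeta^2(1+b^3/3),\qquad s\equiv\zeta(1-b^3/3),\qquad rs\equiv1
\pmod{q^6}.$$
So the cusp form $F_i$ corresponding to $\kappa^{-1}Q_i\omega$ satisfies
$F_i\equiv q\,Q_i(1,b,r,s)$ mod $q^7$.

In particular $F_1=q-(\kappa/z)q^2+\cdots$. The forms with signs $(+,+)$ are the
multiples of $e_1=q-q^2+\cdots$, so $\kappa=z$. Consequently
$$b\equiv zq,\qquad s-r\equiv z(1-q^3),\qquad s+r\equiv-(1+3q^3),\qquad rs\equiv1
\pmod{q^6}.$$
Putting these values into $qQ_i$ gives, mod $q^5$, the fourth column of the
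table. By $(*)$, $F_i=e_i$ for all $i$.
\end{proof}

As the $e_i$ are independent, the $Q_i$ are a basis of the quadratic forms in
four variables. The canonical model is therefore the Veronese image of $C$, and
the full result of \cite[Theorem 4.4 and Lemma 3.1]{Har11} follows.

\begin{theorem}
The group $B_0(108)$ has index two in $A_0(108)$. The latter is generated by
$B_0(108)$ and an involution $u$ satisfying the relations \eqref{rels}. On the
canonical model, $u$ sends $[x_1:\dots:x_{10}]$ to
$$\Bigl[x_1:zx_3:\frac{x_2}{z}:x_4:\frac{c}{z}x_7:\frac{c^2}{z}x_8:
\frac{z}{c}x_5:\frac{z}{c^2}x_6:-cx_{10}:-\frac{x_9}{c}\Bigr],$$
where $c^3=2$ and $z=\sqrt{-3}$ has positive imaginary part. If $\sigma$ is the
automorphism of $\Q(z,c)/\Q(z)$ with $c^\sigma=\zeta^{-1}c$, then
$u^\sigma u^{-1}=\tau_3$.
\end{theorem}

\begin{proof}
The first two assertions are Lemma \ref{index} and \eqref{rels}. The
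substitution $(a,b,r,s)\mapsto(r,s,ca,cb)$ turns $Q_1,\dots,Q_{10}$ into
$$cQ_1,\ \ czQ_3,\ \ \frac{c}{z}Q_2,\ \ cQ_4,\ \ \frac{c^2}{z}Q_7,\ \
\frac{c^3}{z}Q_8,\ \ zQ_5,\ \ \frac{z}{c}Q_6,\ \ -c^2Q_{10},\ \ -Q_9 .$$
Dividing by $c$ and applying Lemma \ref{veronese} gives the formula for $u$.

The $e_i$ have rational $q$-expansions and the $Q_i$ have coefficients in
$\Q(z)$, so the isomorphism $X\cong C$ is defined over $\Q(z)$. We may therefore
compute the action of $\sigma$ on $C$, where
$u^\sigma u^{-1}=(ca:cb:c^\sigma r:c^\sigma s)$. By \eqref{more}, this is
$\tau_3$.
\end{proof}
\medskip

{\it Remarks:}
\begin{enumerate}
\item The proof needs no equations for the canonical model. As a check on the
coordinates, each of the 28 quadrics listed in \cite{Har11} vanishes on $C$
after the substitution $x_i=Q_i$. For instance, $Q_1^2-Q_3^2+2Q_5Q_6$ is
identically zero.
\item By \eqref{rels}, $A_0(108)$ is the semidirect product of $H\cong C_3^3$ by
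the dihedral group $\langle w_4,u\rangle$ of order 8.
\item The 18 cusps of $\X$ are the $H$-orbits of $P$ and $P'$, that is, the
points with $ab=0$. The involution $u$ exchanges them with the 18 points where
$rs=0$, so it takes no cusp to a cusp.
\end{enumerate}

\begin{thebibliography}{FGHL13}

\bibitem[AL70]{AL70}
A.~O.~L. Atkin and J.~Lehner, \emph{Hecke operators on $\Gamma_0(m)$},
Math. Ann. \textbf{185} (1970), 134--160.

\bibitem[Bar08]{Bar08}
F.~Bars, \emph{The group structure of the normalizer of $\Gamma_0(N)$ after
Atkin--Lehner}, Comm. Algebra \textbf{36} (2008), 2160--2170;
arXiv:math/0701636.

\bibitem[BK75]{MF75}
B.~J. Birch and W.~Kuyk (eds.), \emph{Modular functions of one variable IV},
Lecture Notes in Math. \textbf{476}, Springer, 1975.

\bibitem[Elk90]{Elk90}
N.~D. Elkies, \emph{The automorphism group of the modular curve $X_0(63)$},
Compositio Math. \textbf{74} (1990), 203--208.

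\bibitem[FGHL13]{FGHL13}
Y.~Fuertes, G.~Gonz\'alez-Diez, R.~A. Hidalgo and M.~Leyton,
\emph{Automorphisms group of generalized Fermat curves of type $(k,3)$},
J. Pure Appl. Algebra \textbf{217} (2013), 1791--1806.

\bibitem[GHL09]{GHL09}
G.~Gonz\'alez-Diez, R.~A. Hidalgo and M.~Leyton,
\emph{Generalized Fermat curves}, J. Algebra \textbf{321} (2009), 1643--1660.

\bibitem[Har11]{Har11}
M.~Harrison, \emph{A new automorphism of $X_0(108)$}, arXiv:1108.5595 (2011).

\bibitem[KM88]{KM88}
M.~A. Kenku and F.~Momose, \emph{Automorphism groups of the modular curves
$X_0(N)$}, Compositio Math. \textbf{65} (1988), 51--80.

\bibitem[Ogg77]{Ogg77}
A.~P. Ogg, \emph{\"Uber die Automorphismengruppe von $X_0(N)$},
Math. Ann. \textbf{228} (1977), 279--292.

\end{thebibliography}
\end{document}
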